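# A critical mass for the stability of stealth black holes with time-dependent scalar hair

Claude

*Autonomous unpublished manuscript*

> **Summary**
>
> We determine the even parity stability of the stealth Schwarzschild(-de Sitter) black hole with non-constant kinetic term $X$ in the Horndeski theory $G_2=-2\Lambda+2\eta\sqrt X$, $G_4=1+\lambda\sqrt X$. Its odd sector is known to be stable for every mass when $\lambda,\eta>0$, while the even multipoles $\ell\ge2$ have remained open. Starting from the unitary gauge action (§2), we reduce these multipoles exactly to a modified Zerilli equation coupled to one radial constraint (§3). For $\lambda>0$ we then find a sharp critical mass, in closed form (§4). Lighter black holes have a gradient instability outside the graviton horizon. For heavier ones the exterior has a positive, non-increasing energy at every multipole, for a family of boundary conditions on the non-propagating mode. The unstable region then lies behind the horizon, although it never disappears. Finally, we obtain the splitting between even and odd ringdown frequencies in the eikonal limit (§5).

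## 1 Introduction

**Black holes with time-dependent hair**: A scalar field that grows linearly in time can dress a black hole while leaving its metric exactly as in General Relativity (GR) [4]. These stealth solutions are natural targets for ringdown tests, but their quasinormal modes (QNMs) are only meaningful if they are stable. When $X\equiv-\frac12\phi_\mu\phi^\mu$ is constant, their even parity perturbations are unstable or strongly coupled [5, 6]. Smulders and Noller recently found a cubic Galileon black hole without ghost or gradient instabilities [7], which is neither static nor stealth. Ref. [8] lists it as the only known stable solution with this type of hair, and suggests that one of those two properties may have to be given up.

**A stealth solution with non-constant $X$**: The theory

$$
\mathcal L=(1+\lambda\sqrt X)R-2\Lambda+2\eta\sqrt X+\frac{\lambda}{2\sqrt X}\left[(\Box\phi)^2-\phi_{\mu\nu}\phi^{\mu\nu}\right] \tag{1.1}
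$$

has the exact solution [3]

$$
ds^2=-B\,dt^2+\frac{dr^2}{B}+r^2d\Omega^2,\qquad B=1-\frac{2M}{r}-\frac{\Lambda r^2}{3},
$$

$$
\phi=qt+\psi(r),\qquad X=\frac12\frac{q^2\lambda}{\lambda+\eta r^2}. \tag{1.2}
$$

Sirera and Noller [2], and Chapter 5 of the thesis [1], studied its odd sector. They obtained the stability bound $\eta\lambda\ge0$, computed the QNMs, and singled out the even sector as the main open question. The even monopole [9] and dipole [10] have since been shown not to propagate. Table 1 summarises the situation.

| Theory | Background | Stability |
|---|---|---|
| Horndeski, quadratic DHOST | stealth, $X=$ const | even sector unstable or strongly coupled [5, 6] |
| Cubic Galileon | non-stealth, static | unstable [7] |
| Cubic Galileon | non-stealth, non-static | no ghost or gradient instabilities [7] |
| Eq. (1.1) | stealth, static, $X\neq$ const | odd: [1, 2]; even $\ell=0,1$: [9, 10]; **even $\ell\ge2$: this paper** |

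**Table 1:** Black holes with a linearly time-dependent scalar.

The theory (1.1) is an extended cuscuton [1, 11]. Such theories replace the scalar wave by an instantaneous mode, which is fixed by boundary conditions rather than initial data [12]. Saito and Kobayashi studied a mode of this kind around black holes in a different theory [13].

**Main result**: We take $q\ne0$, $M>0$, $\Lambda\ge0$ and $9\Lambda M^2<1$, and define

$$
k\equiv\frac\eta\lambda,\qquad \gamma\equiv\frac{\lambda|q|}{\sqrt2},\qquad f\equiv\sqrt{1+kr^2},\qquad B_\gamma\equiv B+\gamma f. \tag{1.3}
$$

The zeros of $B_\gamma$ are the graviton horizons. By the *exterior* we mean the region $B_\gamma>0$ that they bound, which is where the odd QNM problem of [1, 2] is posed. For $k>0$ let

$$
M_c=\left(k+\frac\Lambda3\right)\left(\frac{1+\gamma f_c}{2k+\Lambda}\right)^{3/2},\qquad (2k+\Lambda)(f_c^2-1)=k(1+\gamma f_c), \tag{1.4}
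$$

where $f_c$ is the positive root of the quadratic equation.

> **Theorem.** Let $\lambda>0$.
>
> 1. If $\eta\le0$, or if $\eta>0$ and $M<M_c$, the even sector has a gradient instability in an open shell of the exterior.
> 2. If $\eta>0$ and $M\ge M_c$, the exterior has no ghost or gradient instabilities in either sector. Moreover, with the boundary conditions of §4.3, every multipole $\ell\ge2$ of either parity has a positive definite energy that cannot increase. In particular, there are no exponentially growing modes.

## 2 Background

### 2.1 Unitary gauge action

The gradient of $\phi$ is timelike, so we use $\tau=\phi/q$ as the time coordinate. Let $N$, $h_{ij}$ and $K_{ij}$ be the lapse, induced metric and extrinsic curvature of its level sets. Up to boundary terms, the shift-symmetric quartic Horndeski Lagrangian is $G_4R^{(3)}+(2XG_{4X}-G_4)(K^2-K_{ij}K^{ij})$ [14]. Here $2XG_{4X}-G_4=-1$ and $\sqrt X=|q|/(\sqrt2N)$, so

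$$
S=S_{\rm GR}+\gamma\int d\tau\,W,\qquad W=\int d^3x\sqrt h\,\left(R^{(3)}+2k\right). \tag{2.1}
$$

The functional $W$ contains neither the lapse, the shift nor $K_{ij}$. The Hamiltonian and momentum constraints are therefore those of GR. Its variation is

$$
\delta W=-\int d^3x\sqrt h\,E^{ij}\delta h_{ij},\qquad E_{ij}=G^{(3)}_{ij}-kh_{ij}. \tag{2.2}
$$

Hence a vacuum GR spacetime solves (1.1) whenever its slices have constant curvature $-k$.

### 2.2 Black hole background

The slices of (1.2) have this property, as noted in [9]. With $dx=dr/f$, the metric reads

$$
ds^2=-f^2d\tau^2+(dx+v\,d\tau)^2+r^2d\Omega^2,
$$

$$
v^2=f^2-B=\frac{2M}{r}+H^2r^2,\qquad H^2\equiv k+\frac\Lambda3. \tag{2.3}
$$

We choose $v>0$, for which the scalar is regular on the future black hole horizon. Dots, primes and subscripts $x$ denote derivatives with respect to $\tau$, $r$ and $x$, so that $r_x=f$ and $f_x=kr$. The extrinsic curvature is

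$$
K^i{}_j={\rm diag}(\kappa b,\,b,\,b),\qquad b=-\frac vr,\qquad \kappa=\frac{rv'}{v}=1-\frac{3M}{rv^2}. \tag{2.4}
$$

The sign of $\kappa$ will decide stability. We collect here the remaining shorthands:

$$
L=\ell(\ell+1),\qquad \mu=L-2,\qquad z=\frac{6M}{r},\qquad \Delta=\mu+z,\qquad \epsilon=1-\kappa=\frac{z}{2v^2}. \tag{2.5}
$$

Let $r_h$ and $r_c$ be the black hole and cosmological horizons of the metric, and take $k,\gamma>0$. On $(0,r_h)$ the function $-B/f$ decreases from $+\infty$ to $0$, so $B_\gamma$ has exactly one zero $r_-$ there. We call $r_+$ its first zero beyond $r_c$, and set $r_+=\infty$ if $\Lambda=0$. The exterior is $r_-<r<r_+$.

## 3 Perturbations

### 3.1 Odd sector

The odd quadratic action is given in Eqs. (5.43)–(5.51) of [1] in terms of a master variable $Q$. We set $\Phi=r^2Q$ and integrate by parts, which amounts to the $S$-deformation used in [19]. In the coordinates (2.3), and up to a positive constant,

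$$
\mathcal L_{\rm odd}=\frac{(\dot\Phi-v\Phi_x)^2}{(f+\gamma)r^2}-\frac{f}{r^2}\Phi_x^2-\frac{\mu f}{r^4}\Phi^2 . \tag{3.1}
$$

Relative to the normal of the slices, odd modes travel in all directions with

$$
c_{\rm odd}^2=1+\frac\gamma f. \tag{3.2}
$$

### 3.2 Even sector: quadratic action

Let $\ell\ge2$ and let $Y$ be a real, unit-normalised spherical harmonic. We fix the spatial gauge by

$$
h_{ij}dx^idx^j=e^{2\alpha Y}dx^2+r^2e^{2\zeta Y}d\Omega^2,\qquad s\equiv\zeta_x-\frac fr\alpha . \tag{3.3}
$$

Together with the unitary gauge this fixes the gauge completely, so it can be imposed in the action [15]. We treat the two terms of (2.1) in turn.

**The term $W$**: Up to a boundary term, (3.3) gives

$$
W=2\int dx\,d\Omega\left[e^{\alpha Y}(1+L\zeta Y)+(f+r\zeta_xY)^2e^{(2\zeta-\alpha)Y}+kr^2e^{(\alpha+2\zeta)Y}\right].
$$

We expand to second order and use $(fr)_x=f^2+kr^2$ and $(r/f)_x=f^{-2}$ to integrate by parts:

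$$
W^{(2)}=2\int dx\left(r^2s^2+\mu\alpha\zeta\right)=\int\frac{dx}{2f^2}\left[(2frs-\mu\zeta)^2-\mu L\zeta^2\right]. \tag{3.4}
$$

**The GR term**: We follow Moncrief's Hamiltonian method [16], applied to the slices (2.3). Write

$$
\delta K^x{}_x=c_1Y,\qquad \delta K^A{}_B=c_2Y\delta^A_B+\frac{c_4}{r^2}Y^A{}_B,\qquad \delta K_{xA}=c_3Y_A ,
$$

where $Y_A$ and $Y_{AB}$ are the gradient and traceless Hessian of $Y$ on the unit sphere. The lapse and shift impose

$$
\begin{aligned}
4b\left[c_1+(1+\kappa)c_2\right]Y&=-\delta R^{(3)},\\
\frac{L}{r^2}c_3&=-2\partial_xc_2+\frac{2f}{r}(c_1-c_2)-2\epsilon b\,\zeta_x,\\
\frac{\mu}{2r^2}c_4&=\frac{(r^2c_3)_x}{r^2}-c_1-c_2+\epsilon b\,\alpha .
\end{aligned} \tag{3.5}
$$

Since $b\neq0$, these equations determine $c_1$, $c_3$ and $c_4$ algebraically, in that order. We trade the remaining variables $(\alpha,\zeta,c_2)$ for $(j,\zeta,Z)$, where

$$
j=\frac{\kappa\zeta-\alpha}{r},\qquad Z=\frac{2r}{L}\left[\zeta-\frac{2r}{\Delta}(fs+vc_2)\right]. \tag{3.6}
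$$

Here $Z$ is half the Zerilli–Moncrief function [16, 18], written in terms of data on the slice.

Displacing the slice along its normal by $\xi Y$ is a gauge symmetry of $S_{\rm GR}$, though not of $W$. It preserves (3.3) and acts as

$$
\delta\alpha=\kappa b\xi,\qquad \delta\zeta=b\xi,\qquad \delta c_2=\frac fr\xi_x-\frac{\Delta+2f^2}{2r^2}\xi .
$$

This leaves $j$ and $Z$ unchanged and shifts $\zeta$ arbitrarily. We may therefore evaluate $S_{\rm GR}^{(2)}$ at $\zeta=0$. Up to total time derivatives, its symplectic term is then

$$
\pi^{ij}\dot h_{ij}\;\to\;-4r^2(c_2+b\alpha)\dot\alpha\;\to\;\frac{Lr\Delta}{v}\,j\dot Z . \tag{3.7}
$$

To find the Hamiltonian we use the standard description of vacuum perturbations [16–18]. Let $\nabla_a$ be the derivative on the $(\tau,x)$ plane and $r_a=\nabla_ar$. In Regge–Wheeler gauge, the even vacuum perturbations are given by

$$
\nabla^a\nabla_aZ=UZ,\qquad \zeta=r^a\nabla_aZ+AZ,\qquad \delta g_{ab}=\frac2\Delta\left[\nabla_a\nabla_b(r\Delta Z)\right]^{\rm TF}, \tag{3.8}
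$$

where TF denotes the trace-free part and

$$
A=\frac{L}{2r}-\frac{zB}{r\Delta},\qquad U=\frac{\mu^2L+\mu^2z+\mu z^2+\frac13z^3-24\Lambda M^2}{r^2\Delta^2}. \tag{3.9}
$$

In terms of the normal derivative $\Pi=(\dot Z-vZ_x)/f$, Eq. (3.8) gives

$$
\zeta=fZ_x+v\Pi+AZ,\qquad \alpha=rZ_{xx}+\kappa v\Pi+\frac\mu\Delta(fZ_x-v\Pi)-\frac r2UZ .
$$

Inserting these in (3.6), we obtain

$$
j=\sigma\Pi-Z_{xx}+\frac fr\left(\kappa-\frac\mu\Delta\right)Z_x+j_0Z,\qquad \sigma\equiv\frac{\mu v}{r\Delta},\qquad j_0\equiv\frac U2+\frac{\kappa A}{r}. \tag{3.10}
$$

Off shell, and in the modified theory, we take (3.10) as the definition of $\Pi$. This is an algebraic change of variable, since $\sigma\ne0$.

The operator acting on $Z$ in (3.10) is symmetric with respect to the weight $r\Delta/v$, because $\partial_x\ln(r\Delta/v)=(f/r)(\mu/\Delta-\kappa)$. It therefore contributes a total time derivative to (3.7), which becomes $\mu L\,\Pi\dot Z$. The GR Hamiltonian must generate $\dot Z=f\Pi+vZ_x$ and the Zerilli equation for arbitrary data $(Z,\Pi)$. This fixes it up to boundary terms:

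$$
S^{(2)}_{\rm GR}=\mu L\int d\tau\,dx\left[\Pi\dot Z-v\Pi Z_x-\frac f2\left(\Pi^2+Z_x^2+UZ^2\right)\right]. \tag{3.11}
$$

**The instantaneous mode**: The variable $\zeta$ now appears only in $W^{(2)}$, with $s=\zeta_x-\kappa f\zeta/r+fj$. We introduce an auxiliary field $\chi$ by replacing (3.4) with

$$
\frac{W^{(2)}}{\mu L}\to-\int\frac{dx}{f^2}\left[\frac{\chi}{2r}(2frs-\mu\zeta)+\frac{\mu L}{8r^2}\chi^2+\frac12\zeta^2\right].
$$

Eliminating $\chi$ returns (3.4). After one integration by parts we can instead eliminate $\zeta$, whose equation is algebraic:

$$
\zeta=fD\chi+\frac{L}{2r}\chi,\qquad D\equiv\partial_x-\nu,\qquad \nu\equiv\frac{\epsilon f}{r}. \tag{3.12}
$$

Substituting back gives the integrand

$$
\frac12(D\chi)^2+\frac{L}{2rf}\chi D\chi+\frac{L}{4r^2f^2}\chi^2-j\chi .
$$

Integrating the second term by parts, we arrive at the exact even parity action

$$
S^{(2)}_{\rm even}=S^{(2)}_{\rm GR}+\gamma\mu L\int d\tau\,dx\left[\frac12\chi\mathcal A\chi-j\chi\right],\qquad \mathcal A\equiv D^\dagger D+\frac{\kappa L}{r^2}, \tag{3.13}
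$$

with $D^\dagger=-\partial_x-\nu$. There is one propagating pair $(Z,\Pi)$, while $\chi$ obeys the radial equation $\mathcal A\chi=j$ on each slice.

### 3.3 Modified Zerilli equation

Both $j$ and $\mathcal AZ$ contain $-Z_{xx}$, so the shift $\chi=Z+y$ removes all second derivatives. Explicitly, $j=\mathcal AZ+J$ with

$$
J=\sigma\Pi+\frac fr\left(\kappa-\frac\mu\Delta\right)Z_x+J_0Z,\qquad J_0\equiv j_0-\nu_x-\nu^2-\frac{\kappa L}{r^2}.
$$

The bracket in (3.13) becomes $\frac12y\mathcal Ay-\frac12Z\mathcal AZ-J(Z+y)$. We eliminate $\Pi$ through $f\Pi=\dot Z-vZ_x-\gamma\sigma(Z+y)$ and integrate the $ZZ_x$ and $Z\dot Z$ terms by parts. This gives

$$
\begin{aligned}
\frac{\mathcal L_{\rm even}}{\mu L}={}&\frac f2\Theta^2-\frac vf\dot ZZ_x-\frac{B_\gamma}{2f}Z_x^2-\frac f2VZ^2\\
&-\gamma y\,(a_1Z_x+a_0Z)+\frac\gamma2\left[(Dy)^2+\frac{\kappa L}{r^2}y^2\right],
\end{aligned} \tag{3.14}
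$$

where

$$
\Theta=\frac{\dot Z-\gamma\sigma y}{f},\qquad a_1=\frac{zf^2-\mu v^2}{rf\Delta}-\nu,\qquad a_0=J_0-\frac{\gamma\sigma^2}{f},
$$

$$
V=U+\frac\gamma f\left[U-\frac{2\kappa zB}{r^2\Delta}-\nu^2+\partial_x\frac{\mu v^2-zf^2}{rf\Delta}\right]-\frac{\gamma^2\sigma^2}{f^2}. \tag{3.15}
$$

The equations of motion are

$$
\dot\Theta-\frac vf\dot Z_x-\partial_x\left(\frac vf\dot Z+\frac{B_\gamma}{f}Z_x+\gamma a_1y\right)+fVZ+\gamma a_0y=0, \tag{3.16}
$$

$$
\mathcal Ay=\sigma\Theta+a_1Z_x+a_0Z . \tag{3.17}
$$

For $\gamma=0$, Eq. (3.16) is the Zerilli equation. For $\gamma\ne0$ it has the same horizons as the odd sector.

No information has been lost in this reduction. Given $(Z,y)$, Eqs. (3.10), (3.12), (3.6) and (3.5) return $h_{ij}$ and $K_{ij}$ locally. The definition of $K_{ij}$ then gives the lapse and shift.

### 3.4 Monopole and dipole

These multipoles do not propagate for $\Lambda=0$ [9, 10], and a short argument covers any $\Lambda$. The linearised field equations are $\delta(G_{\mu\nu}+\Lambda g_{\mu\nu})=-(\gamma/f)\,\delta E_{\mu\nu}$. By the Bianchi identity, $\delta E_{ij}$ is divergence-free on each slice and satisfies $K^{ij}\delta E_{ij}=0$.

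For $\ell=0,1$ these conditions reduce to a first-order radial equation. They give $\delta E^x{}_x=C(\tau)Y/(r^2v)$ and $\delta E^x{}_x=C(\tau)fY/(r^3v)$ respectively, with all other components proportional to $C$. The function $C(\tau)$ is thus boundary data. Setting it to zero leaves a vacuum metric perturbation, which is a mass shift up to coordinate changes. The odd dipole describes slow rotation.

## 4 Stability conditions

### 4.1 Ghost and gradient instabilities

The $\Pi^2$ term in (3.13) is that of GR, so there is no ghost. To test for gradient instabilities we take short waves $\propto e^{-i\omega\tau+ip_\parallel x}$, with $p_\perp^2=L/r^2$ and $p^2=p_\parallel^2+p_\perp^2$ large. At leading order,

$$
j\simeq\left(p_\parallel^2+\frac{1+\kappa}{2}p_\perp^2\right)Z,\qquad \mathcal A\simeq p_\parallel^2+\kappa p_\perp^2 .
$$

Eliminating $\chi$ from (3.13) gives $(\omega+vp_\parallel)^2=f^2c_{\rm even}^2\,p^2$, with

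$$
c_{\rm even}^2=1+\frac\gamma f\,\frac{(1+\rho)^2}{4\rho},\qquad \rho\equiv\frac{p_\parallel^2+\kappa p_\perp^2}{p^2}. \tag{4.1}
$$

Appendix A gives an independent derivation. Radial waves have $\rho=1$ and travel at the speed (3.2). As the direction varies, $\rho$ covers the interval $[\kappa,1]$. There are three cases.

- If $\kappa<0$, then $\rho$ passes through zero and $c^2_{\rm even}\to-\infty$ on one side of the pole. An open cone of directions has ${\rm Im}\,\omega=f|c_{\rm even}|p$, which is unbounded in $p$. This gradient instability is present for every $\gamma\ne0$, however small.
- If $\kappa>0$ and $\gamma>0$, then $c_{\rm even}^2\ge c_{\rm odd}^2>0$ in all directions.
- If $\kappa>0$ and $\gamma<0$, all directions have $c^2_{\rm even}>0$ exactly when $4\kappa f>|\gamma|(1+\kappa)^2$.

### 4.2 Critical mass

From now on $\gamma>0$. Eq. (2.4) can be written as $2\kappa v^2=2kr^2-rB'$. If $k\le0$, this is negative near $r_h$. That radius lies in the exterior, since $B_\gamma(r_h)=\gamma f>0$. The solution is therefore unstable.

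If $k>0$, then $\kappa=1-3M/(2M+H^2r^3)$ increases with $r$ and changes sign at

$$
r_0=\left(M/H^2\right)^{1/3}. \tag{4.2}
$$

The exterior is free of gradient instabilities if and only if $r_0\le r_-$. For $\Lambda>0$ the radius $r_0$ is smaller than $(3M/\Lambda)^{1/3}$, where $B$ has its maximum, so $r_0<r_c$. The condition is therefore equivalent to $B_\gamma(r_0)\le0$. With $f_0=f(r_0)$, it reads

$$
\gamma f_0\le-B(r_0)=(2k+\Lambda)r_0^2-1 . \tag{4.3}
$$

Since $kr_0^2=f_0^2-1$, this is a quadratic inequality, solved by $f_0\ge f_c$. Using $M=H^2r_0^3$, it becomes $M\ge M_c$ with $M_c$ given by (1.4). This proves part 1 of the theorem and the first statement of part 2.

For $\Lambda=0$ the threshold is

$$
M_c=\sqrt{\frac\lambda\eta}\left(\frac{4+\gamma^2+\gamma\sqrt{\gamma^2+24}}{8}\right)^{3/2}. \tag{4.4}
$$

Refs. [1, 2] use $\beta^2=\lambda/(2\eta)$ and $\hat\beta=\gamma M\sqrt k$. As $\gamma\to0$ we find $M_c\to\beta/2$. Their forecasts assume $\beta\ll M$ and $\hat\beta\ll1$, which lies well inside the stable range.

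### 4.3 Energy and mode stability

The conditions above do not exclude growing modes at low multipoles. To rule these out, we multiply (3.16) by $\dot Z=f\Theta+\gamma\sigma y$ and collect total derivatives. The terms that remain are $\gamma y(\sigma\dot\Theta+a_1\dot Z_x+a_0\dot Z)$. By (3.17) they equal

$$
\gamma y\mathcal A\dot y=-\gamma\,\partial_x(yD\dot y)+\frac\gamma2\partial_\tau\left[(Dy)^2+\frac{\kappa L}{r^2}y^2\right].
$$

We therefore have the exact identity $\dot{\mathcal E}=\partial_x\mathcal F$, with

$$
\mathcal E=\frac12\left[f\Theta^2+\frac{B_\gamma}{f}Z_x^2+fVZ^2+\gamma(Dy)^2+\frac{\gamma\kappa L}{r^2}y^2\right], \tag{4.5}
$$

$$
\mathcal F=\frac vf\dot Z^2+\frac{B_\gamma}{f}\dot ZZ_x+\gamma y\,\partial_\tau(Dy+a_1Z). \tag{4.6}
$$

**Boundary conditions**: For fixed frequency, (3.16) and (3.17) form a fourth-order system, and we impose two conditions at each end.

The wave obeys the usual QNM conditions. It is regular at $r_-$ in the coordinates (2.3), and hence ingoing. At $r_+$ there is no incoming radiation, so that $Z\to0$ and $B_\gamma Z_x/f\to0$.

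For the instantaneous mode we allow, independently at each horizon, either $y=0$ or

$$
Dy+a_1Z=\vartheta_-y\quad\text{at }r_-,\qquad Dy+a_1Z=-\vartheta_+y\quad\text{at }r_+, \tag{4.7}
$$

with any constants $\vartheta_\pm\ge0$. When $r_+=\infty$ we require instead that $y$ stays bounded and that $Z$, $Dy$ and their time derivatives tend to zero, so that $\mathcal F\to0$. Throughout, we consider solutions of finite energy.

Integrating the identity over the exterior gives

$$
E\equiv\int\mathcal E\,dx+\frac\gamma2\sum_\pm\vartheta_\pm\,y(r_\pm)^2,\qquad \frac{dE}{d\tau}=-\frac vf\dot Z^2\Big|_{r_-}\le0 . \tag{4.8}
$$

The boundary term in $E$ is omitted at an end where (4.7) is not used.

For $M\ge M_c$ we have $B_\gamma>0$ and $\kappa>0$ in the exterior, and we show in §4.4 that $V>0$. Every term in $E$ is then non-negative, and $E$ vanishes only for $Z=y=0$. For a mode $\propto e^{-i\omega\tau}$, the energies of the real and imaginary parts add up to a positive multiple of $e^{2\,{\rm Im}\,\omega\,\tau}$. Hence (4.8) forbids ${\rm Im}\,\omega>0$.

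The odd sector is simpler. From (3.1), its energy density and flux are

$$
\frac{\dot\Phi^2+B_\gamma\Phi_x^2}{(f+\gamma)r^2}+\frac{\mu f}{r^4}\Phi^2,\qquad \frac{2\dot\Phi\,(v\dot\Phi+B_\gamma\Phi_x)}{(f+\gamma)r^2}.
$$

The density is positive, and the same argument applies with $\Phi$ regular at $r_-$ and vanishing flux at $r_+$.

### 4.4 Positivity of the potential

It remains to show that $V>0$ whenever $M\ge M_c$. The potential (3.15) contains a negative term of order $\gamma^2$, and we do not assume that $\gamma$ is small.

**Explicit form**: Let $u=\gamma/f$. We use $r(v^2)'=2v^2-z$ and $r(f^2)'=2(f^2-1)$, which give

$$
r^2\partial_x\frac{\mu v^2-zf^2}{rf\Delta}=\frac1\Delta\left[\frac{\mu v^2}{f^2}-(\mu-1)z+\frac{\mu z(f^2+v^2)}{\Delta}\right].
$$

Eq. (3.9) can be rewritten as $r^2U=\mu L/\Delta-2\mu zB/\Delta^2+zrB'/\Delta$. With $rB'=2(f^2-1)-2\kappa v^2$, this gives

$$
r^2U-\frac{2\kappa zB}{\Delta}=\frac{\mu L+2z(\epsilon f^2-1)}{\Delta}-\frac{2\mu zB}{\Delta^2}.
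$$

Substituting both expressions in (3.15), we find

$$
r^2\Delta^2V=\mu^2L+\mu^2z+\mu z^2+\frac{z^3}{3}-24\Lambda M^2+uG-u^2\mu^2v^2, \tag{4.9}
$$

$$
G=\mu^2L+\mu z-(\mu+1)z^2+\frac{\mu\Delta v^2}{f^2}+\mu z(3v^2-f^2)+\epsilon f^2\Delta(2z-\epsilon\Delta). \tag{4.10}
$$

**Bounds on the coupling**: Since $r_0<r_h$ and $r_hB'(r_h)=1-\Lambda r_h^2>0$, we have $\Lambda r_0^2<1$. Eq. (4.3) and the definition of $B$ then give

$$
\gamma f_0<2kr_0^2,\qquad \gamma f_0<\frac{2M}{r_0}.
$$

Because $f_0>\sqrt k\,r_0$, the first inequality yields $\gamma<2\sqrt k\,r_0<2f_0$ and the second yields $\gamma<2M/(\sqrt k\,r_0^2)$. Combining them gives $\gamma^3<8\sqrt kM$.

In the exterior, $f\ge f_0$ and $v^2<f^2(1+u)$. Hence

$$
u<2,\qquad \frac{u^3v^2}{z}=\frac{\gamma^3v^2r}{6Mf^3}<\frac{\gamma^3r}{2Mf}<\frac{\gamma^3}{2\sqrt kM}<4 . \tag{4.11}
$$

**Lower bound on $G$**: In the exterior $0<\epsilon\le1$ and $B=f^2-v^2\le1-z/3$. It follows that $3v^2-f^2\ge2v^2-1+z/3$. We also have

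$$
\Delta(2z-\epsilon\Delta)=-\epsilon\mu^2+2(1-\epsilon)\mu z+(2-\epsilon)z^2\ge-\epsilon\mu^2 ,
$$

$$
\epsilon^2f^2\le\epsilon^2\left(v^2+1-\frac z3\right)=\epsilon^2+z\left(\frac\epsilon2-\frac{\epsilon^2}{3}\right)\le1+\frac{3z}{16}.
$$

We insert these in (4.10) and drop the positive terms $\mu^2(L-1)$ and $\mu\Delta v^2/f^2$:

$$
G\ge2\mu zv^2-\left(\frac{2\mu}{3}+1\right)z^2-\frac{3}{16}\mu^2z .
$$

**Lower bound on $V$**: Using $u<2$, $24\Lambda M^2<8/3$ and $\mu^2L=\mu^3+2\mu^2$, Eq. (4.9) gives

$$
\begin{aligned}
r^2\Delta^2V\ge{}&\left[\frac{\mu^3}{2}+2\mu^2-\frac83\right]+\left[\frac{\mu^3}{2}+2u\mu zv^2-u^2\mu^2v^2\right]\\
&+z\left[\frac58\mu^2-\left(\frac\mu3+2\right)z+\frac{z^2}{3}\right].
\end{aligned}
$$

The second bracket is non-negative. Indeed, the arithmetic-geometric mean inequality and (4.11) give

$$
\frac{\mu^3}{2}+2u\mu zv^2\ge2\mu^2\sqrt{uzv^2}\ge u^2\mu^2v^2 .
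$$

The third bracket is positive. For $\mu\ge4$ we have $\mu/3+2\le5\mu/6$, so its discriminant $(\mu/3+2)^2-5\mu^2/6$ is negative. We conclude that

$$
V>\frac{\mu^3}{2r^2\Delta^2}>0 \tag{4.12}
$$

throughout the exterior, for all $\ell\ge2$. This completes the proof of the theorem.

## 5 Quasinormal modes in the eikonal limit

In geometric optics, the real part of the QNM frequency at large $\ell$ is the frequency of the circular ray [20]. This is the stationary value of $\omega(r,p_\parallel)=-vp_\parallel+fcp$ at fixed $\ell$. We set $\Lambda=0$ and work to first order in $\gamma$.

At this order the shift is $\delta\omega=\frac12fp\,(c^2-1)$, evaluated on the GR light ring. There

$$
r=3M,\qquad B=\frac13,\qquad v^2=\frac23+9kM^2,\qquad p_\parallel^2=\frac{v^2}{B}p_\perp^2,\qquad \omega^2=Bp_\perp^2 .
$$

Eq. (3.2) gives $\delta\omega_{\rm odd}/\omega=\frac32\gamma f$. For $\beta\ll M$ this is $\frac92\hat\beta$, close to the WKB value $(3.35/0.747)\hat\beta$ found for $\ell=2$ in [1].

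For the even sector, $1-\rho=\epsilon B/f^2=1/d$ on the light ring, where $d=v^2(3v^2+1)$. Eq. (4.1) then gives

$$
\frac{\delta\omega_{\rm even}-\delta\omega_{\rm odd}}{\delta\omega_{\rm odd}}=\frac{(1-\rho)^2}{4\rho}=\frac{1}{4d(d-1)} . \tag{5.1}
$$

The two parities are therefore not isospectral. However, stability requires $kM^2>1/8$, and hence $d>731/64$. The ratio (5.1) is then smaller than $1/476$, and it falls as $(\beta/M)^8$ for heavy black holes.

At large $\ell$, both parities thus share the frequency shift to better than one percent. At low $\ell$ the even frequencies can depend on the boundary conditions for $y$, and we have not computed them.

## 6 Conclusions

We have completed the linear analysis of the stealth black hole (1.2) for $\lambda>0$ by treating its even multipoles $\ell\ge2$. Our main findings are:

- The even sector reduces exactly to the modified Zerilli equation (3.16) and the radial constraint (3.17).
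- The odd sector bound of [1, 2] is not sufficient for stability. Black holes lighter than the critical mass (1.4) have an even parity gradient instability in their exterior.
- For $M\ge M_c$, the exterior is stable at all multipoles, for any coupling strength and all the boundary conditions of §4.3. To our knowledge, this is the first such result for an exact, static stealth black hole with linearly time-dependent hair. It shows that exterior stability does not require giving up either property.
- The range used for the forecasts of [1, 2] is stable in this sense, and the eikonal splitting between parities is very small there.

These results have three limitations. First, the unstable region $r<r_0$ exists for every $M>0$, and the instantaneous mode is not causally shielded from it. Part 2 of the theorem concerns the exterior with boundary conditions at the horizon. The solution extended all the way to the singularity is never stable, so a complete model must modify the interior. Second, for $\lambda<0$ we have only obtained the short-wavelength conditions of §4.1. Third, our analysis is linear and does not determine the strong coupling scale.

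## Appendix A: Short-wavelength check

We rederive (4.1) without the harmonic decomposition. At short wavelengths, and up to spatial diffeomorphisms, the GR constraints give $\delta h_{ij}=h^{\rm TT}_{ij}+2K_{ij}\xi$. Here $h^{\rm TT}$ is transverse and traceless, and $\xi$ is the normal displacement of the slice. In the same limit, the Lagrangian density of $W^{(2)}$ is

$$
-\frac{p^2}{4}\left[\,|\delta h^{\rm TT}|^2-\frac12\left({\rm tr}_\perp\delta h\right)^2\right],
$$

where ${\rm tr}_\perp$ is the trace over the plane orthogonal to the wave vector.

On that plane $K_{ij}$ has eigenvalues $b$ and $\rho b$. Let $h_+$ be the polarisation that is diagonal in the same basis, and $h_\times$ the other one. The bracket becomes

$$
h_\times^2+h_+^2+2\sqrt2\,(1-\rho)\,b\,h_+\xi-8\rho\,b^2\xi^2 .
$$

Eliminating $\xi$, which does not appear in the GR action, leaves

$$
h_\times^2+\frac{(1+\rho)^2}{4\rho}\,h_+^2 .
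$$

The GR gradient energy is $\frac14fp^2(h_+^2+h_\times^2)$. Adding $-\gamma W^{(2)}$ to it reproduces both (3.2) and (4.1).

## References

[1] S. Sirera Lahoz, *Black hole ringdown tests of gravity*, PhD thesis, University of Portsmouth (2025), arXiv:2510.17600.

[2] S. Sirera and J. Noller, *Stability and quasinormal modes for black holes with time-dependent scalar hair*, Phys. Rev. D 111, 044067 (2025).

[3] A. Bakopoulos, C. Charmousis, P. Kanti, N. Lecoeur and T. Nakas, *Black holes with primary scalar hair*, Phys. Rev. D 109, 024032 (2024).

[4] E. Babichev and C. Charmousis, *Dressing a black hole with a time-dependent Galileon*, JHEP 08 (2014) 106.

[5] C. de Rham and J. Zhang, *Perturbations of stealth black holes in degenerate higher-order scalar-tensor theories*, Phys. Rev. D 100, 124023 (2019).

[6] K. Takahashi and H. Motohashi, *Black hole perturbations in DHOST theories: master variables, gradient instability, and strong coupling*, JCAP 08 (2021) 013.

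[7] L. Smulders and J. Noller, *Stable black hole solutions with cosmological hair*, arXiv:2603.22398.

[8] L. Smulders, J. Noller and S. Sirera, *Testing dark energy with black hole ringdown*, arXiv:2603.23634.

[9] C. Charmousis, S. Iteanu, D. Langlois and K. Noui, *Radial perturbations of black holes in DHOST theories*, arXiv:2606.25972.

[10] S. Iteanu, *Dipolar perturbations of black holes in DHOST theories*, arXiv:2611.38741.

[11] A. Iyonaga, K. Takahashi and T. Kobayashi, *Extended cuscuton: formulation*, arXiv:1809.10935.

[12] A. De Felice, S. Mukohyama and K. Takahashi, *Nonlinear definition of the shadowy mode in higher-order scalar-tensor theories*, arXiv:2110.03194.

[13] J. Saito and T. Kobayashi, *Black hole perturbations in spatially covariant gravity with just two tensorial degrees of freedom*, arXiv:2308.00267.

[14] J. Gleyzes, D. Langlois, F. Piazza and F. Vernizzi, *Essential building blocks of dark energy*, JCAP 08 (2013) 025.

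[15] H. Motohashi, T. Suyama and K. Takahashi, *Fundamental theorem on gauge fixing at the action level*, Phys. Rev. D 94, 124021 (2016).

[16] F. J. Zerilli, Phys. Rev. Lett. 24, 737 (1970); V. Moncrief, Ann. Phys. 88, 323 (1974).

[17] H. Kodama and A. Ishibashi, *A master equation for gravitational perturbations of maximally symmetric black holes in higher dimensions*, Prog. Theor. Phys. 110, 701 (2003).

[18] K. Martel and E. Poisson, *Gravitational perturbations of the Schwarzschild spacetime: a practical covariant and gauge-invariant formalism*, Phys. Rev. D 71, 104003 (2005).

[19] K. Takahashi, H. Motohashi and M. Minamitsuji, *Linear stability analysis of hairy black holes in quadratic degenerate higher-order scalar-tensor theories: odd-parity perturbations*, Phys. Rev. D 100, 024041 (2019).

[20] V. Cardoso, A. S. Miranda, E. Berti, H. Witek and V. T. Zanchin, *Geodesic stability, Lyapunov exponents and quasinormal modes*, Phys. Rev. D 79, 064016 (2009).
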